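\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\eps}{\varepsilon}

\title[Short identities of tropical matrices]
{Tropical matrices of polynomial ambiguity,\\ symmetric groups,\\
and short semigroup identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
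We determine the length of the shortest identity common to all polynomially
ambiguous semigroups of $n\times n$ tropical matrices, up to a quasi-polynomial
factor: it is the length of the shortest semigroup identity of the symmetric
group $S_n$. With a recent bound for $S_n$ this gives an identity of length
$\exp(O(\log^3 n))$, where the general bound was $\exp(O(n^2))$. The main step is
a single substitution of quasi-polynomial length which turns every unambiguous
$n$-state automaton into a permutation automaton. Without any assumption on
ambiguity, a tropical matrix semigroup in which at most $\rho$ tropical ranks
occur satisfies an identity of length $\exp(O(\rho\log^2 n))$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This paper studies the length of semigroup identities of tropical matrices.
A semigroup that embeds in the monoid $\Mat_n(\T)$ of \textbf{tropical matrices}
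inherits its identities. Izhakian \cite{plc} used this principle for the cloaktic
monoid and for the plactic monoid of rank $3$, and asked about higher ranks. The
existence questions have since been answered. Johnson and Kambites \cite{JK}
represented every plactic monoid of finite rank faithfully by triangular tropical
matrices, and Izhakian and Merlet \cite{IM} proved that $\Mat_n(\T)$ satisfies a
nontrivial identity.

The identity of \cite{IM} has length $\exp(O(n^2))$. Its length matters because
an identity is a pair of words that no $n$-state max-plus automaton separates,
so that bounding it is the weighted form of the \textbf{separating words
problem}. The known constructions that go beyond triangular matrices begin by
raising the letters to the power $n!$ or $\operatorname{lcm}(1,\dots,n)$, even
for nonsingular semigroups \cite{mxID,IM}. Their length is therefore at least
exponential.

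We remove this exponential cost for the \textbf{polynomially ambiguous}
semigroups, in which the number of walks labelled by a word is polynomial in its
length. This class contains the triangular matrices, and hence the
representations of \cite{plc,JK}. It also contains the monomial matrices and the
transition semigroups of all deterministic, unambiguous and finitely ambiguous
trim max-plus automata. The weights are arbitrary real numbers.

Let $h_\pa(n)$ be the length of the shortest identity satisfied by all
polynomially ambiguous subsemigroups of $\Mat_n(\T)$, and let $h(n)$ be the
corresponding length for the symmetric group $S_n$. Our main result
(Theorem~\ref{thm:main}) is that
\begin{equation}
  h(n)\ \le\ h_\pa(n)\ \le\ \exp\big(O(\log^3 n)\big)\, h(n). \tag{PA}
\end{equation}
Thus weights, nondeterminism and loss of rank together cost only a
quasi-polynomial factor. The proof of (PA) is self-contained.

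The function $h$ was studied in \cite{BKSS,XR}, and the recent preprint
\cite{Sep} gives $h(n)\le\exp(O(\log^2 n))$. By (PA) we then have
$h_\pa(n)\le\exp(O(\log^3 n))$. Consequently, separating two words of length
$\ell$ by a polynomially ambiguous max-plus automaton can require
\[
  \exp\big(\Omega(\log^{1/3}\ell)\big)
\]
states (Corollary~\ref{cor:sep}). The bound supplied by \cite{IM} is
$\Omega(\log^{1/2}\ell)$.

The heart of the paper is a \textbf{reduction to monomial matrices}
(Theorem~\ref{thm:red}). It provides two words of length $\exp(O(\log^3 n))$,
depending only on $n$, which between a fixed prefix and suffix act as
permutations in every unambiguous automaton with $n$ states. The closest earlier
result is \cite[Lemma~2.2]{Sep}, which passes from $S_n$ to deterministic
unweighted automata at a cost of $\exp(O(\log^2 n))$. That lemma cannot be
applied here, as determinizing an unambiguous automaton may take exponentially
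many states. Short words of minimal rank in unambiguous automata were found by
Kiefer and Mascle \cite{KM}, but those words depend on the automaton.

The reduction is an iteration of a random substitution. We group the states into
\textbf{cliques}, and follow each clique through two consecutive rounds. Unless
it merges with another clique or loses a tenth of its states, every letter
permutes it (Key Lemma~\ref{klem}). After $O(\log^2 n)$ rounds only permutations
are left.

For arbitrary subsemigroups of $\Mat_n(\T)$ we obtain identities of length
$\exp(O(\rho\log^2 n))$, where $\rho$ is the number of tropical ranks that occur
(Theorem~\ref{thm:rank}). This is quasi-polynomial for the nonsingular
semigroups of \cite{mxID}. We do not prove a quasi-polynomial bound for the full
monoid $\Mat_n(\T)$; see Problem~\ref{prob:full}.

\subsection*{Paper outline}
In \S\ref{sec:pre} we fix terminology and state the results that we quote.
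In \S\ref{sec:unamb} we study the action of random words on unambiguous systems,
and in \S\ref{sec:red} we prove the reduction. The identities are assembled in
\S\ref{sec:id}. Open problems are listed in \S\ref{sec:open}.

\section{Preliminaries}\label{sec:pre}

\subsection{Semigroup identities}
The empty word is $\eps$, and $|w|$ is the length of $w$. For $w\in\{a,b\}^*$,
we write $w(x,y)$ for the result of substituting $x$ for $a$ and $y$ for $b$,
where $x,y$ are words or matrices.

An \textbf{identity} $(u,v)$ is a pair of distinct words in $\{a,b\}^+$ of the
same length, called its \textbf{length}. A pair $A,B$ \textbf{satisfies} it if
$u(A,B)=v(A,B)$, and a semigroup satisfies it if all its pairs do. Little is lost
by requiring $|u|=|v|$: if $|u|<|v|$, then $uav\ne vau$ or $ubv\ne vbu$. When
$(u,v)$ and $(x,y)$ are identities, so is $(u(x,y),v(x,y))$, and the lengths
multiply. Let $h(n)$ be the least length of an identity of $S_n$.

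\begin{theorem}[{\cite[Theorem 2.1]{Sep}}]\label{thm:Sn}
$\log h(n)=O(\log^2 n)$ for $n\ge2$.
\end{theorem}

We use this theorem only to evaluate bounds that are expressed in terms of
$h(n)$. Throughout, $n$ exceeds a suitable absolute constant. Smaller $n$ are
covered by enlarging the implied constants.

\subsection{Tropical matrices and walks}
Let $\T=\mathbb R\cup\{-\infty\}$, with operations $\max$ and $+$. A matrix is
\textbf{monomial} if it has exactly one finite entry in each row and each column.
The submatrix of $A$ with rows $I$ and columns $J$ is $A[I,J]$.

A \textbf{system} over a finite alphabet $\Sigma$ is a family
$(A_x)_{x\in\Sigma}$ of tropical matrices indexed by a finite set $I$ of
\textbf{states}. Each finite entry $A_x(p,q)$ is the weight of an \textbf{arc}
$p\to q$ labelled $x$. For $w=x_1\cdots x_t$ put $A_w=A_{x_1}\cdots A_{x_t}$.
Then $A_w(p,q)$ is the largest weight of a walk from $p$ to $q$ labelled $w$, and
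a walk of this weight is \textbf{optimal}. The \textbf{support} of a system is
its labelled digraph without the weights. A pair $A,B$ is a system over
$\{a,b\}$.

\begin{definition}\label{def:amb}
A system is \textbf{unambiguous} if each word labels at most one walk between any
two given states. It is \textbf{polynomially ambiguous} if each word labels at
most one closed walk at any given state. A semigroup of tropical matrices is
polynomially ambiguous if each pair of its elements is.
\end{definition}

The second condition is the usual criterion for polynomial growth of the number
of walks \cite{WS}. If a family of matrices satisfies it, so does the semigroup
that it generates, since distinct closed walks remain distinct when products are
expanded.

\begin{example}
Matrices with at most one finite entry in each row, or with at most one in each
column, form unambiguous systems. A system of block triangular matrices whose
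diagonal blocks form unambiguous systems is polynomially ambiguous. Blocks of
size $1$ give the monoid of triangular matrices.
\end{example}

The \textbf{square} of a system has states $I\times I$, and an arc
$(p,p')\to(q,q')$ labelled $x$ whenever $x$ labels both $p\to q$ and $p'\to q'$.
Only its support is used. The square of an unambiguous system is unambiguous, and
\begin{equation}\label{eq:diag}
\text{a closed walk of the square at $(p,p)$ visits only states of the form $(r,r)$.}
\end{equation}

\subsection{Ranks}
A square matrix $A$ is \textbf{nonsingular} if the maximum of
$\sum_p A(p,\tau(p))$ over all permutations $\tau$ is finite and is attained only
once. The \textbf{tropical rank} $\rk A$ is the largest size of a nonsingular
submatrix. It satisfies $\rk(AB)\le\min\{\rk A,\rk B\}$ \cite{AGG}. The next
result is needed only in \S\ref{ssec:rank}.

\begin{theorem}[{\cite{IM}}]\label{thm:IM}
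If $A\in\Mat_n(\T)$ and $t\ge(n-1)^2+1$, then $A^t$ is the product of an
$n\times r$ matrix and an $r\times n$ matrix, for some $r\le\rk A$.
\end{theorem}

\section{Unambiguous systems}\label{sec:unamb}

All systems in this section are unambiguous, and all notions depend only on their
supports.

\subsection{Strands}
Fix a word $Z$ and a system with at most $n$ states. A state $p$ is
\textbf{periodic} if some $Z^s$ with $s\ge1$ labels a closed walk at $p$. Let
$I'$ be the set of periodic states. The following is standard; cf.\ \cite{BPR}.

\begin{lemma}\label{lem:strand}
\begin{enumerate}
\item[(i)] There is a permutation $\zeta$ of $I'$ such that, for $p,q\in I'$, the
word $Z$ labels a walk from $p$ to $q$ if and only if $q=\zeta(p)$. We call this
walk the \textbf{strand} of $p$.
\item[(ii)] Distinct strands are never in the same state at the same time.
\item[(iii)] A walk labelled $Z^{2n}$ is in $I'$ after reading $Z^n$.
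\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a walk labelled $Z^s$ from $p\in I'$ to $q\in I'$. Choose $e>s$
such that $Z^e$ labels closed walks $\lambda_p$ at $p$ and $\lambda_q$ at $q$.
Unambiguity gives $\lambda_p\gamma=\gamma\lambda_q$, so $\gamma$ is an initial
part of $\lambda_p$. Any two closed walks at $p$ labelled by powers of $Z$ have a
common power. Hence $\gamma$ is determined by $p$ and $s$, and it is in $I'$
after each factor $Z$. Every periodic state has a periodic successor and a
periodic predecessor, and (i) follows.

If two distinct strands met, exchanging their tails would contradict (i). For
(iii), each half of the walk repeats a state at the ends of the factors $Z$, and
so visits $I'$ at one of these ends. Apply the first paragraph to the part
between the two visits.
\end{proof}

\subsection{Heavy states}
We fix the parameters
\[
\theta=n^{-5},\qquad k=n^{13},\qquad m=n^{48},\qquad L=5m^2n^2,\qquad
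T=L^8,\qquad z=1-1/T .
\]
No attempt is made to optimize them. Assume that $|\Sigma|\le m$, and let
$K(p,q)$ be the proportion of letters that label an arc $p\to q$. Powers of $K$
are taken in ordinary arithmetic. By unambiguity, $K^t(p,q)$ is the probability
that a uniformly random word of length $t$ labels a walk from $p$ to $q$. In
particular,
\begin{equation}\label{eq:bounded}
  K^t(p,q)\le1\qquad\text{for all }t,p,q.
\end{equation}

Give a labelled walk of length $t$ the \textbf{mass} $(z/|\Sigma|)^t$. The total
mass of the walks from $p$ to $q$ is
\[
  \Gamma(p,q)=\sum_{t\ge0}z^tK^t(p,q)\ \le\ T .
\]
A \textbf{random long word} has length $t$ with probability $z^t/T$, and has
independent uniform letters. It labels a walk from $p$ to $q$ with probability
$\Gamma(p,q)/T$.

\begin{definition}
A state $p$ is \textbf{heavy} if $\Gamma(p,p)\ge\theta T$, and \textbf{light}
otherwise. We put
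\[
  \kappa(p,q)=\frac{\Gamma(p,q)\,\Gamma(q,p)}{\Gamma(p,p)\,\Gamma(q,q)} .
\]
\end{definition}

Note that $p$ is heavy if and only if $(p,p)$ is heavy in the square. Cutting at
the first visit to $r$ shows that the walks from $p$ to $q$ which visit $r$ have
mass $\Gamma(p,r)\Gamma(r,q)/\Gamma(r,r)$. Hence
\begin{equation}\label{eq:kappa}
  \kappa(p,q)\ge\kappa(p,r)\,\kappa(r,q),\qquad
  1-\kappa(p,r)=\Gamma^{(r)}(p,p)/\Gamma(p,p),
\end{equation}
where $\Gamma^{(r)}(p,p)$ is the mass of the closed walks at $p$ that avoid $r$.

\begin{lemma}\label{lem:near}
Let $p,q$ be heavy states and let $r$ be any state. Suppose that
$K^{s}(p,r)\ge L^{-2}$ and $K^{s'}(r,q)\ge L^{-2}$ for some $0\le s,s'\le L+1$.
Then $\kappa(p,r)\ge1-1/(4n)$. In particular, there is a walk from $r$ to $p$.
\end{lemma}

\begin{proof}
We may assume $r\ne p$. Let $\phi$ be the mass of the walks from $p$ to $r$ that
visit neither state in between. Cut a walk of length $s$ from $p$ to $r$ at its
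first visit to $r$, and at the last visit to $p$ before that. There are at most
$s$ possible times for this visit to $p$. Applying \eqref{eq:bounded} to the two
outer parts gives $z^sK^s(p,r)\le s\phi$. Since $z^{L+1}\ge1/2$, we get
$\phi\ge1/(4L^3)$. Also
$\Gamma(r,q)\ge z^{s'}K^{s'}(r,q)\Gamma(q,q)\ge\theta T/(2L^2)$. Cutting walks
from $p$ to $q$ in the same way, we find
\[
  T\ \ge\ \Gamma(p,q)\ \ge\ \Gamma^{(r)}(p,p)\,\phi\,\Gamma(r,q)
   \ \ge\ \Gamma^{(r)}(p,p)\,\frac{\theta T}{8L^5}.
\]
By \eqref{eq:kappa}, $1-\kappa(p,r)\le 8L^5/(\theta^2T)\le1/(4n)$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $g$ be a random long word, and let $s\ge0$ be an independent random integer.
A uniformly random word of length $|g|+s$ labels a closed walk at a given light
state with probability less than $\theta$.
\end{lemma}

\begin{proof}
We may fix $s$. Let $p$ be the state and put $u_t=K^t(p,p)$. For $t\ge1$ let
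$c_t$ be the contribution to $u_t$ of the walks that first return to $p$ at time
$t$. Then $\sum u_t\xi^t=(1-\sum c_t\xi^t)^{-1}$. By \eqref{eq:bounded} this
converges for $0\le\xi<1$, so $\sum c_t\le1$. Thus $u_t$ is the probability of a
renewal at time $t$ in a possibly terminating renewal process. Conditioning on
the first renewal at or after time $s$ gives
$\sum_tz^tu_{s+t}\le\sum_tz^tu_t<\theta T$.
\end{proof}

\subsection{Cliques and bursts}
A \textbf{clique} is a nonempty set $C$ of states such that, for all $p,q\in C$,
some letter labels an arc $p\to q$. Then $K(p,q)\ge1/m$ on $C\times C$. The
clique is \textbf{inert} if $A_x[C,C]$ is monomial for every letter $x$. A
\textbf{partitioned system} is an unambiguous system with at most $n$ states and
at most $m$ letters, together with a partition of its states into cliques. From
now on ``clique'' means a member of this partition.

Two cliques $C\ne C_1$ are \textbf{linked} if, possibly after interchanging them,
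there are a heavy $p\in C$, a state $r\in C_1$, a heavy state $q$, and
$0\le s\le L$ with
\begin{equation}\label{eq:link}
  K^s(p,r)\,K^{L-s}(r,q)\ \ge\ 1/(n^4L).
\end{equation}
A \textbf{cluster} is a connected component of this relation. A clique that is a
cluster by itself is \textbf{isolated}.

\begin{lemma}\label{lem:cluster}
\begin{enumerate}
\item[(i)] If $p,q$ are heavy states in the same cluster, then
$\Gamma(p,q)\ge\theta^2T/2$.
\item[(ii)] An inert clique is a strongly connected component, and is isolated.
\item[(iii)] No arc joins two distinct inert cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p\in C$ is heavy, Lemma~\ref{lem:near} with $q=p$ gives
$\kappa(p,r')\ge1-1/(4n)$ for all $r'\in C$. Under \eqref{eq:link} the same holds
for all $r'\in C_1$. Indeed, by \eqref{eq:bounded}, both $K^{s+1}(p,r')$ and
$K^{L-s+1}(r',q)$ are at least $1/(n^4Lm)\ge L^{-2}$.

Two heavy states $p,q$ of a cluster are therefore joined by a chain of at most
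$2n$ such inequalities. By \eqref{eq:kappa}, $\kappa(p,q)\ge1/2$. Hence
$\Gamma(p,q)\Gamma(q,p)\ge\theta^2T^2/2$, while $\Gamma(q,p)\le T$.

(ii) Suppose that $w$ labels a closed walk at $p\in C$ which leaves the inert
clique $C$. Some power of $w$ also labels a closed walk at $p$ inside $C$,
contradicting unambiguity. So $C$ is a strongly connected component. Linked
cliques lie in a common component, by Lemma~\ref{lem:near}.

(iii) Suppose that $x$ labels such an arc $p\to q$. Choose $e\ge1$ such that
$x^e$ induces the identity permutation on both cliques. Then $x^{e+1}$ labels two
walks from $p$ to $q$, using this arc first or last.
\end{proof}

A \textbf{burst} is a word of length $L$. Its \textbf{checkpoints} are the $n^2$
times $5m^2j$, where $1\le j\le n^2$. For a set $B$ of states, the
\textbf{$B$-frequency} of a walk labelled by a burst is the proportion of
checkpoints at which the walk is in $B$.

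\begin{definition}
A burst $f$ is \textbf{good} if the following hold for every clique $C$.
\begin{enumerate}
\item[(G1)] If $C$ is isolated, every walk labelled $f$ from a heavy state of $C$
to a heavy state stays in $C$.
\item[(G2)] For every $B\subseteq C$, the $B$-frequencies of any two walks
labelled $f$ inside $C$ differ by at most $1/4$.
\item[(G3)] If $C$ is not inert, and the arcs of each letter inside $C$ form a
partial injection, then $f$ labels no walk inside $C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
A uniformly random burst is good with probability at least $9/10$.
\end{lemma}

\begin{proof}
(G1) If $C$ is isolated, \eqref{eq:link} fails for all heavy $p\in C$, all heavy
$q$, and all $r\notin C$. Summing over $p,q,r,s$ bounds the probability of
failure by $n^3(L+1)/(n^4L)\le2/n$.

(G2) Let $\lambda$ be the Perron root of $K[C,C]$, with positive right
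eigenvector $\psi$. Then $\lambda\le1$ by \eqref{eq:bounded}. All entries of
$K[C,C]$ lie in $[1/m,1]$, so $\psi(r)\le m\psi(r')$ for $r,r'\in C$. Consider
the Markov chain on $C$ with transition probabilities
\[
  \Pi(r,r')=\frac{K(r,r')\,\psi(r')}{\lambda\,\psi(r)}\ \ge\ m^{-2},
\]
and let $\pi$ be its stationary distribution. From any state, its distribution
after $5m^2$ steps is within $(1-m^{-2})^{5m^2}<0.01$ of $\pi$ in total
variation. By the Azuma--Hoeffding inequality, its $B$-frequency differs from
$\pi(B)$ by more than $0.11$ with probability at most $2\exp(-n^2/50)$.

The probability that $f$ labels a walk through given states
$r_0,\dots,r_L\in C$ is
\[
  \prod_jK(r_{j-1},r_j)
  =\lambda^L\,\frac{\psi(r_0)}{\psi(r_L)}\prod_j\Pi(r_{j-1},r_j)
  \ \le\ m\prod_j\Pi(r_{j-1},r_j).
\]
Sum this over the deviating sequences, and then over $r_0$, $C$ and $B$. It
follows that (G2) fails with probability at most $2n^22^nm\exp(-n^2/50)$.

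(G3) Some state of $C$ has no outgoing arc inside $C$ for some letter. From any
state of $C$, with probability at least $m^{-2}$ the next two letters lead to
this state and then stop the walk inside $C$. So (G3) fails with probability at
most $n(1-m^{-2})^{\lfloor L/2\rfloor}$.

All three bounds tend to $0$ as $n$ grows.
\end{proof}

\section{Reduction to monomial matrices}\label{sec:red}

\subsection{The derived system}
We first choose one word that serves many systems at once.

\begin{lemma}\label{lem:Z}
Given at most $2^{2n^2}$ partitioned systems over a common alphabet, there is a
word
\[
  Z=g_1f_1\,g_2f_2\cdots g_kf_k,\qquad |g_i|\le nT,\quad |f_i|=L,
\]
with the following properties in each of these systems.
\begin{enumerate}
\item[(Z1)] For any heavy states $p,q$ in the same cluster, some $g_j$ labels a
walk from $p$ to $q$.
\item[(Z2)] There is an index $i$ such that $f_i$ is good and, at both ends of
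$f_i$, any two strands (equal or not) occupy a heavy state of the square.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent random long words $g_i$ and uniformly random bursts $f_i$. The
length bound fails with probability at most $k\exp(-n)$. It suffices to show
that, in a fixed system, (Z1) and (Z2) fail with probability
$\exp(-\Omega(n^3))$.

By Lemma~\ref{lem:cluster}(i), property (Z1) fails with probability at most
$n^2\exp(-k\theta^2/2)=n^2\exp(-n^3/2)$.

By Lemma~\ref{lem:good}, at least $k/2$ bursts are good, except with probability
$\exp(-\Omega(k))$. Suppose that a walk of the square labelled $Z$ is in a light
state at the beginning of at least $k/(4n^2)$ bursts. Then it is in one and the
same light state at the beginning of $s=\lceil k/(4n^4)\rceil$ bursts. The $s-1$
factors between these times are independent, and Lemma~\ref{lem:light} applies to
each. The probability that such a walk exists is at most
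\[
  n^2\binom ks\theta^{s-1}\ \le\ n^7(12/n)^s=\exp(-\Omega(n^9)).
\]
The same bound holds for the ends of the bursts. There are at most $n^2$ ordered
pairs of strands. Outside these events, fewer than $k/2$ indices $i$ violate the
heaviness requirement of (Z2), so a good burst remains.
\end{proof}

\begin{construction}\label{con}
Let $\Sigma$ contain two distinguished letters $a,b$, and let $Z$ be as in
Lemma~\ref{lem:Z}. A \textbf{cut} of $Z$ is the beginning or a checkpoint of one
of its bursts. The \textbf{derived alphabet} $\Sigma'$ has one letter for each of
the words
\begin{equation}\label{eq:letters}
  \eps,\qquad Z^naZ^n,\qquad Z^nbZ^n,\qquad Z^\alpha P\,g\,Q\,Z^\beta .
\end{equation}
Here $n\le\alpha,\beta<n+n^2$ and $g\in\{\eps,g_1,\dots,g_k\}$, while $P$ is a
prefix of $Z$ ending at a cut and $Q$ is a suffix of $Z$ starting at a cut. The
second and third words give the distinguished letters of $\Sigma'$. We have
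$|\Sigma'|\le 8n^{47}+3\le m$, and the words \eqref{eq:letters} have length
$n^{O(1)}$.

The \textbf{derived system} of $(A_x)$ has the periodic states $I'$, and matrices
$A'_y=A_y[I',I']$ for $y\in\Sigma'$.

Fix an index $i$ as in (Z2), and let $\iota(p)$ be the state of the strand of
$p\in I'$ at the beginning of $f_i$. The map $\iota:I'\to I$ is injective by
Lemma~\ref{lem:strand}(ii). Each nonempty preimage of a cluster under $\iota$ is
called a \textbf{child}, and the cliques of that cluster are its
\textbf{parents}.
\end{construction}

\begin{lemma}\label{lem:derived}
The derived system is unambiguous, and the children partition it into cliques.
For $w\in(\Sigma')^*$, read on the left side as a word over $\Sigma$,
\begin{equation}\label{eq:factor}
  A_{Z^nwZ^n}=A_{Z^n}[I,I']\;A'_w\;A_{Z^n}[I',I].
\end{equation}
The child of an inert clique is inert.
\end{lemma}

\begin{proof}
Distinct walks of the derived system expand to distinct walks of the original
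one, which proves unambiguity. In $Z^nwZ^n$, both ends of $w$ and all boundaries
between its letters are preceded and followed by $Z^n$. Hence
\eqref{eq:factor} follows from Lemma~\ref{lem:strand}(iii).

Let $p,q$ belong to one child. Then $\iota(p)$ and $\iota(q)$ are heavy and lie
in one cluster, so some $g_j$ labels a walk from $\iota(p)$ to $\iota(q)$. Write
$Z=PQ$, cutting at the beginning of $f_i$. Choose $\alpha,\beta$ with
$\zeta^\alpha(p)=p$ and $\zeta^{\beta+1}(q)=q$. Then $Z^\alpha Pg_jQZ^\beta$
labels an arc $p\to q$.

An inert clique $C$ is an isolated strongly connected component, and all its
states are periodic. Its child is therefore $C$. Each $A'_y[C,C]$ is a product of
monomial matrices.
\end{proof}

\subsection{Two consecutive rounds}

\begin{klemma}\label{klem}
Apply Construction~\ref{con} twice. Suppose that $C$ is the only parent of $C'$,
that $C'$ is the only parent of $C''$, and that $|C''|\ge0.9\,|C|$. Then $C'$ is
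inert.
\end{klemma}

\begin{proof}
Let $Z,\zeta,f_i,\iota$ belong to the first round, and let $\iota'$ be the
injection of the second round. Put $S=\iota'(C'')\subseteq C'$. By (Z2) in the
second round, every state in $S\times S$ is heavy in the square of the system
over $\Sigma'$.

\smallskip\noindent
\emph{Step 1. For distinct $q,q'\in C'$ there are distinct $s,s'\in S$ such that
this square has arcs $(q,q')\to(s,s')$ and $(s,s')\to(q,q')$.}

By (Z2) and (G1), the strands of the states of $C'$ stay in $C$ while reading
$f_i$. Let $B=C\setminus\iota(S)$. Since $|C'|\ge|S|\ge0.9|C|$, we have
$|B|\le|C'|/9$. These $|C'|$ strands are disjoint, so one of them has
$B$-frequency at most $1/9$. By (G2), each of them has $B$-frequency at most
$1/9+1/4<1/2$. Hence at some checkpoint of $f_i$ the strands of $q$ and $q'$ are
both outside $B$. Their states there are $\iota(s)$ and $\iota(s')$, for distinct
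$s,s'\in S$.

Write $Z=P_0Q_0$ by cutting at the beginning of $f_i$, and $Z=P_1Q_1$ by cutting
at this checkpoint. In the square of the original system,
\[
  P_1Q_0\ \text{ leads from }(q,q')\text{ to }(\zeta s,\zeta s'),\qquad
  P_0Q_1\ \text{ leads from }(s,s')\text{ to }(\zeta q,\zeta q').
\]
A pair of states has period at most $n^2$ under $\zeta$. Suitable letters
$Z^\alpha P_1Q_0Z^\beta$ and $Z^{\alpha'}P_0Q_1Z^{\beta'}$ therefore label the
two required arcs.

\smallskip\noindent
\emph{Step 2. The arcs of each letter of $\Sigma'$ inside $C'$ form a partial
injection.}

Suppose that one letter labels arcs $p\to q$ and $p\to q'$ in $C'$, with
$q\ne q'$. Take $s,s'$ from Step~1. As $C'$ is a clique, the square has a walk
\[
  (s,s)\to(p,p)\to(q,q')\to(s,s').
\]
Its two ends are heavy, and $m^{-3}\ge L^{-2}$. Lemma~\ref{lem:near}, applied to
the square, gives a walk from $(s,s')$ back to $(s,s)$. This contradicts
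\eqref{eq:diag}. If one letter labels $q\to p$ and $q'\to p$, the same argument
applies to the walk $(s,s')\to(q,q')\to(p,p)\to(s,s)$.

\smallskip\noindent
\emph{Step 3.} By (Z2) and (G1) in the second round, the strand of any state of
$C''$ stays in $C'$ throughout a good burst. By Step~2 and (G3), the clique $C'$
is inert.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:red}
There are an identity $(X,Y)$ and words $F,F'\in\{a,b\}^*$, all of length
$\exp(O(\log^3n))$ and depending only on $n$, with the following property. For
every unambiguous pair $A,B\in\Mat_n(\T)$ there are monomial $r\times r$ matrices
$\widehat A,\widehat B$, with $r\le n$, and tropical matrices $H,H'$ such that
\[
  \big(F\,w(X,Y)\,F'\big)(A,B)=H\;w(\widehat A,\widehat B)\;H'
  \qquad\text{for all }w\in\{a,b\}^* .
\]
For $r=0$, the right side is the matrix with all entries $-\infty$.
\end{theorem}

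\begin{proof}
Start with the letters $a,b$ and a third letter that stands for $\eps$ and acts
as the identity matrix. The singletons are then cliques. There are at most
$2^{2n^2}$ supports. Apply Lemma~\ref{lem:Z} and Construction~\ref{con} to all of
them simultaneously, and repeat this $J$ times. Each initial support determines
one partitioned support in each round, so Lemma~\ref{lem:Z} remains applicable.

Suppose that a clique $C_J$ of the last system is not inert. Define
$C_{J-1},\dots,C_0$ by letting $C_j$ be a parent of $C_{j+1}$ with the fewest
ancestors among the initial singletons. By Lemma~\ref{lem:derived}, none of these
cliques is inert. Distinct cliques of one round have disjoint sets of ancestors.
So the number of initial ancestors is at least halved whenever $C_{j+1}$ has
several parents, and this happens at most $\log_2n$ times.

If $C_{j+1}$ and $C_{j+2}$ both have a single parent, then
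$|C_{j+2}|<0.9|C_j|$ by Key Lemma~\ref{klem}. A run of steps with a single parent
therefore has length $O(\log n)$. Altogether, $J=O(\log^2n)$.

Take $J$ just above this bound. Then all cliques of the last system are inert,
and by Lemma~\ref{lem:cluster}(iii) all its matrices are monomial. Let
$\widehat A,\widehat B$ be the matrices of its distinguished letters, and let
$X,Y$ be the expansions of these letters over $\{a,b\}$. By \eqref{eq:letters},
$X$ and $Y$ have equal length and differ in exactly one position. If $Z_j$ is the
expansion of the word used in round $j$, put
\[
  F=Z_1^nZ_2^n\cdots Z_J^n,\qquad F'=Z_J^n\cdots Z_2^nZ_1^n .
\]
The formula follows by applying \eqref{eq:factor} $J$ times. Each round
multiplies lengths by at most $n^{O(1)}$.
\end{proof}

\section{Semigroup identities of tropical matrices}\label{sec:id}

\subsection{Monomial and unambiguous matrices}
The weights are handled by a counting argument that is familiar from the
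separating words problem.

\begin{lemma}\label{lem:mon}
There is an identity of length $n^3h(n)$ satisfied by all pairs of monomial
matrices of size at most $n$.
\end{lemma}

\begin{proof}
For a word of length $n^3$, record the number of $b$'s in each residue class of
positions modulo each $o\le n$. There are at most $(n^3+1)^{n^2}<2^{n^3}$
records, so two distinct words $w,w'$ have the same record.

Let $(u,v)$ be a shortest identity of $S_n$. For monomial $A,B$, the matrices
$U=u(A,B)$ and $V=v(A,B)$ have the same underlying permutation $\tau$. The finite
entry in row $p$ of $w(U,V)$ depends only on the record of $w$ modulo the length
of the $\tau$-cycle of $p$. Hence $w(U,V)=w'(U,V)$.
\end{proof}

\begin{corollary}\label{cor:unamb}
There is an identity of length $\exp(O(\log^3n))\,h(n)$ satisfied by all
unambiguous pairs in $\Mat_n(\T)$.
\end{corollary}

\begin{proof}
Take $\big(F\,u(X,Y)\,F',\ F\,v(X,Y)\,F'\big)$, with $(u,v)$ from
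Lemma~\ref{lem:mon} and $F,F',X,Y$ from Theorem~\ref{thm:red}.
\end{proof}

\subsection{Exceptional arcs}
The next identity changes one central letter, as do Adjan's identity \cite{Adj}
and the identities of triangular matrices in \cite{trID}. Its proof is a
convexity argument of the kind used in \cite{DJK}, adapted to cycles of arbitrary
length.

Put $D=2n^6$ and $\Lambda=2D+1$. Let $v_*$ be the word with positions
$-D\Lambda,\dots,D\Lambda$ that has $b$ at the multiples of $\Lambda$ and $a$
elsewhere. Let $u_*$ be obtained from $v_*$ by changing the letter at position
$0$ to $a$. Then $(u_*,v_*)$ is an identity of length $O(n^{12})$.

\begin{proposition}\label{prop:exc}
Let $A,B$ be tropical matrices of size at most $n$. Declare some of their arcs
exceptional, and let $A_0,B_0$ be obtained by deleting these arcs. Suppose that
$A_0,B_0$ satisfy an identity $(x,y)$, and put $u=u_*(x,y)$ and $v=v_*(x,y)$. If
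every finite entry of $u(A,B)$ and of $v(A,B)$ is attained by a walk with at most
$n$ exceptional arcs, then $u(A,B)=v(A,B)$.
\end{proposition}

\begin{proof}
Put $E=x(A_0,B_0)=y(A_0,B_0)$, $E_a=x(A,B)$ and $E_b=y(A,B)$. Then $E\le E_a$ and
$E\le E_b$ entrywise. A \emph{marked walk} for $u_*$ or $v_*$ has one step for
each position, and at most $n$ positions are marked. At a marked position with
letter $c$ it uses an arc of $E_c$, and elsewhere it uses an arc of $E$. By
hypothesis, the entries of $u(A,B)$ and $v(A,B)$ are the largest weights of
marked walks for $u_*$ and $v_*$, respectively.

Given a marked walk $\gamma$ for one of the two words, we find a marked walk for
the other with the same ends and at least the same weight. If position $0$ is not
marked, $\gamma$ itself will do. Suppose that it is marked. Put $\mu=\Lambda$ if
$\gamma$ is a walk for $v_*$, and $\mu=1$ if it is a walk for $u_*$.

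Each of the intervals $[-D\mu,-1]$ and $[1,D\mu]$ contains a stretch of $n^5\mu$
consecutive unmarked positions. Any $n$ consecutive steps contain a nonempty
closed subwalk. Hence the left stretch contains $n^3\mu$ non-overlapping closed
subwalks of a common length $o\le n$. Likewise the right stretch contains
$n^3\mu$ of a common length $o'\le n$.

At most $n-1$ marked positions are nonzero. We can therefore choose
$1\le j\le n$ such that, for $s=joo'\mu$, neither $s$ nor $-s$ is marked. Note
that $s\le n^3\mu$. Select $s/o$ of the closed subwalks on the left and $s/o'$ of
those on the right. Form $\gamma_-$ by deleting the former and traversing each of
the latter twice. Form $\gamma_+$ by doing the opposite.

Both new walks have the length and the ends of $\gamma$, and the average of their
weights is the weight of $\gamma$. The marked steps between the two stretches are
shifted by $-s$ or $s$, and the other marked steps do not move. No marked step is
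now at position $0$.

If $\mu=\Lambda$, the shift preserves residues modulo $\Lambda$, so $\gamma_\pm$
are marked walks for $u_*$. If $\mu=1$, the shifted steps all carry the letter
$a$, and they land in $[-2D,2D]\setminus\{0\}$, where $v_*$ has only $a$'s. So
$\gamma_\pm$ are marked walks for $v_*$. In both cases, one of $\gamma_\pm$ is at
least as heavy as $\gamma$.
\end{proof}

\subsection{Polynomially ambiguous semigroups}

\begin{theorem}\label{thm:main}
The least length $h_\pa(n)$ of an identity satisfied by all polynomially
ambiguous subsemigroups of $\Mat_n(\T)$ obeys
\[
  h(n)\ \le\ h_\pa(n)\ \le\ \exp\big(O(\log^3n)\big)\,h(n).
\]
\end{theorem}

\begin{proof}
The permutation matrices give the lower bound. For the upper bound, let $A,B$ be
a polynomially ambiguous pair. Declare an arc exceptional if it joins two
different strongly connected components. Every walk has fewer than $n$
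exceptional arcs. The remaining pair $A_0,B_0$ is unambiguous, because two
distinct walks in one component, with the same ends and label, extend to two
distinct closed walks with the same label. Apply Proposition~\ref{prop:exc} with
the identity $(x,y)$ of Corollary~\ref{cor:unamb}.
\end{proof}

A max-plus automaton assigns to $w$ the value $\mathbf r\,w(A,B)\,\mathbf c$, for
a row $\mathbf r$ and a column $\mathbf c$. It \textbf{separates} two words if it
assigns them different values. We take automata to be trim, so that their
polynomial ambiguity is that of Definition~\ref{def:amb}.

\begin{corollary}\label{cor:sep}
We have $h_\pa(n)\le\exp(O(\log^3n))$. There is $c>0$ such that, for all large
$\ell$, some two distinct binary words of length $\ell$ are separated by no
polynomially ambiguous max-plus automaton with at most $\exp(c\log^{1/3}\ell)$
states.
\end{corollary}

\begin{proof}
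Combine Theorems~\ref{thm:main} and~\ref{thm:Sn}. For small $c$ and
$n=\lfloor\exp(c\log^{1/3}\ell)\rfloor$ we get $h_\pa(n)\le\ell$. Pad both words
of the identity with a common suffix, and pad smaller automata with states that
have no arcs.
\end{proof}

\subsection{Semigroups with few ranks}\label{ssec:rank}
We now drop the assumption on ambiguity. The argument follows the rank descent of
Shitov \cite{Sh} and of \cite{IM}, with Lemma~\ref{lem:mon} and
Proposition~\ref{prop:exc} replacing the exponential powers.

\begin{lemma}\label{lem:nonsing}
There is an identity $(u,v)$ of length $n^{O(1)}h(n)$ such that $u(A,B)=v(A,B)$
whenever $A,B$ have size $r\le n$ and both $u(A,B)$ and $v(A,B)$ are nonsingular.
\end{lemma}

\begin{proof}
Suppose that $w(A,B)$ is nonsingular, with maximizing permutation $\tau$. Choose
optimal walks $\gamma_p$ labelled $w$ from $p$ to $\tau(p)$. No two of them meet,
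since exchanging tails would give a second maximizing permutation. So at each
position of $w$ their arcs form a permutation.

This permutation is the unique maximizing permutation of the matrix, $A$ or $B$,
at that position. Otherwise we could replace it by a different one of no smaller
weight, and again obtain a second maximizing permutation of $w(A,B)$. Declare all
arcs outside the maximizing permutations of $A$ and $B$ exceptional.

If a walk meets $\gamma_p$ at two times, replacing the part between them by the
corresponding part of $\gamma_p$ does not decrease its weight. Hence an optimal
walk with the fewest exceptional arcs never returns to a walk $\gamma_p$ that it
has left. It therefore has fewer than $r$ exceptional arcs. Apply
Proposition~\ref{prop:exc} with the identity $(x,y)$ of Lemma~\ref{lem:mon}.
\end{proof}

\begin{theorem}\label{thm:rank}
For each $\rho\ge1$ there is an identity of length
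\[
  \big(n^{O(1)}h(n)\big)^\rho\ \le\ \exp\big(O(\rho\log^2n)\big)
\]
satisfied by every subsemigroup of $\Mat_n(\T)$ on which the tropical rank takes
at most $\rho$ values.
\end{theorem}

\begin{proof}
Take $(u,v)$ from Lemma~\ref{lem:nonsing}, let $t=(n-1)^2+1$, and put
\[
  U=u(a^{t+1},a^tb)\,a^t,\qquad V=v(a^{t+1},a^tb)\,a^t .
\]
Given $A,B$, write $A^t=HH'$ with inner size $r\le\rk A$, by
Theorem~\ref{thm:IM}. Then
\[
  U(A,B)=H\,u(H'AH,\,H'BH)\,H',
\]
and similarly for $V$. If $U(A,B)\ne V(A,B)$, then $r\ge1$, and by
Lemma~\ref{lem:nonsing} one of the two middle factors has rank less than $r$.

Thus the substitution $(A,B)\mapsto\big((UV)(A,B),\,(VU)(A,B)\big)$ either
produces two equal matrices or lowers the rank of the first matrix. It sends
equal matrices to equal matrices, because $|UV|=|VU|$. The rank can drop at most
$\rho-1$ times, so the $\rho$-th iterate of $(UV,VU)$ is the required identity.
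The last bound on its length is Theorem~\ref{thm:Sn}.
\end{proof}

The case $\rho=1$ covers all nonsingular semigroups. It also covers all simple
subsemigroups of $\Mat_n(\T)$, since matrices that divide each other have equal
rank.

\section{Remarks and open problems}\label{sec:open}

For the full monoid we have $\rho=n+1$, and Theorem~\ref{thm:rank} gives only
$\exp(O(n\log^2n))$. The reduction of \S\ref{sec:red} does not extend directly.
It rests on the bound \eqref{eq:bounded} for the expected number of walks, which
can fail under exponential ambiguity. Counting only optimal walks does not repair
this, because a concatenation of optimal walks need not be optimal.

\begin{problem}\label{prob:full}
Does $\Mat_n(\T)$ satisfy an identity of length $\exp(\log^{O(1)}n)$?
\end{problem}

The exponent $3$ in Theorem~\ref{thm:red} comes from using $O(\log^2n)$ rounds.

\begin{problem}
Can the words of Theorem~\ref{thm:red} be chosen of length $\exp(O(\log^2n))$?
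\end{problem}

\end{document}
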